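\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\title[MCF Singularities with Bounded Mean Curvature]{A Short Proof of the Existence of Mean Curvature Flow Singularities with Bounded Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stolarski proved that in $\R^N$, $N\ge 8$, a mean curvature flow can become singular while its mean curvature stays bounded. His examples are solutions constructed by Vel\'azquez. We obtain the mean curvature bound for these solutions from the maximum principle with an explicit weight. The same weight yields a short construction of such a singularity that does not use Vel\'azquez's theorem.
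\end{abstract}

\maketitle

\section{Introduction}

A family of hypersurfaces $\Sigma(t)\subset\R^N$ is a mean curvature flow if its normal velocity is its mean curvature $H$. By a theorem of Huisken \cite{Hui84}, a closed flow can be continued as long as its second fundamental form $A$ is bounded. The extension problem \cite[Open Problem 2.4.10]{Man11} asks whether a bound on $H$ is enough. The answer is yes for closed embedded surfaces in $\R^3$ \cite{LW19}. Stolarski \cite{Sto23} showed that in high dimensions it is no.

\begin{thm}[Stolarski]\label{main}
For every $N\ge8$ there is a smooth, properly embedded mean curvature flow $\{\Sigma^{N-1}(t)\subset\R^N\}_{t\in[-1,0)}$ with
$$\lim_{t\nearrow0}\,\sup_{\Sigma(t)}|A|=\infty\qquad\text{and}\qquad\sup_{t\in[-1,0)}\,\sup_{\Sigma(t)}|H|<\infty .$$
\end{thm}

More precisely, he showed that $H$ is bounded on the solutions of Vel\'azquez \cite{V94} with even parameter $k\ge4$. We prove both Theorem \ref{main} and this precise form, which is contained in Theorem \ref{full}.

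The proof in \cite{Sto23} starts from Vel\'azquez's construction and bounds a weighted supremum of $H$ by a blow-up argument. The blow-up limits are excluded by two Liouville theorems. These rest on the spectrum and generalized kernel of a Jacobi operator, weighted Schauder estimates, and the Bessel heat kernel. Following the same route, Liu \cite{Liu24} produced closed examples and noted that $k$ need not be even. Blow-up arguments and Liouville theorems also underlie the recent Lagrangian analogue \cite{SS26}. In related work, Guo and \v Se\v sum \cite{GS18} showed that $H$ blows up when $k=2$ and $N\geq 10$, and \cite{ADS26} continues the flow in $\R^8$ past the singularity.

Our proof rests on one observation. On an $O(n)\times O(n)$-invariant flow in $\R^n\times\R^n$ that is almost minimal in a scale-invariant sense, a negative power of the distance to the origin is a strict supersolution of $\partial_t-\Delta-|A|^2$. (For $n=4$ we use the distance to the first factor.) The weighted bound on $H$ then follows from the ordinary maximum principle. The same estimate controls the whole singular region in terms of its boundary. This reduces the construction of a singular flow in $\R^8$ to an energy estimate for the one-dimensional heat equation and Brouwer's theorem. The construction does not determine the exact blow-up rate of $A$, which Theorem \ref{main} does not require.

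Several ideas come from earlier work. The weighted supremum of $H$ and the form of the barriers in Section \ref{sectOuter} are taken from \cite{Sto23}. Perturbing the Simons cone by a decaying eigenfunction, removing the unstable modes topologically, and comparing with minimal surfaces are ideas of Vel\'azquez. The quadratic forms in Section \ref{sectConstr} are a version of the invariant cone arguments in \cite{MS88} and \cite{MZ98}.

Section \ref{sectSetup} fixes notation and Section \ref{sectV} states the precise form of the theorem. Section \ref{sectJacobi} contains the supersolution. Section \ref{sectOuter} treats the region away from the singularity and proves Theorem \ref{full}. Section \ref{sectConstr} proves Theorem \ref{main} and is independent of Section \ref{sectV}.

\section{$O(n)\times O(n)$-Invariant Flows}\label{sectSetup}

Let $n\ge4$. Write $\mathbf z=(\mathbf x,\mathbf y)\in\R^n\times\R^n$ and $r=|\mathbf x|$. A smooth, positive, even \emph{profile} $Q(r)$ defines the properly embedded hypersurface $\{|\mathbf y|=Q(|\mathbf x|)\}$. Its unit normal $\nu$ is chosen to point towards increasing $|\mathbf y|$. Its principal curvatures are $(1+Q_r^2)^{-1/2}$ times
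\begin{equation}\label{curv}
\frac{Q_{rr}}{1+Q_r^2},\qquad \frac{Q_r}{r},\qquad -\frac1Q ,
\end{equation}
with multiplicities $1$, $n-1$, $n-1$. Let $v=Q-r$ be the height above the Simons cone. Mean curvature flow is the equation
\begin{equation}\label{mcf}
Q_t=\M[Q]:=\frac{Q_{rr}}{1+Q_r^2}+(n-1)\Big(\frac{Q_r}{r}-\frac1Q\Big)
=\frac{v_{rr}}{1+Q_r^2}+\frac{n-1}{r}v_r+\frac{n-1}{rQ}v .
\end{equation}
The mean curvature and the support function $u=\mathbf z\cdot\nu$ are
$$H=\frac{\M[Q]}{\sqrt{1+Q_r^2}},\qquad u=\frac{v-rv_r}{\sqrt{1+Q_r^2}} .$$

Time is negative throughout. A \emph{solution} is a smooth solution of \eqref{mcf} for which $1/Q$, $Q_r$ and $Q_{rr}$ are bounded on compact time intervals. We write $X\lesssim Y$ for $X\le CY$, and $\partial_P$ for the parabolic boundary. We also set
$$[v]=|v|+r|v_r|+r^2|v_{rr}|,\qquad\text{so that }\ |\M[Q]|\lesssim_n r^{-2}[v]\ \text{ where }Q\ge r/2 .$$

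\subsection{The Minimal Surface}
Let $\alpha<0$ be such that $|\alpha|$ is the smaller root of
\begin{equation}\label{alpha}
x(2n-3-x)=2(n-1).
\end{equation}
Then $|\alpha|=2$ for $n=4$, and $1<|\alpha|<3/2$ for $n\ge5$. We use the following classical ODE fact (see \cite{BDG69}, \cite[\S2]{V94}, \cite[\S2]{GS18}). There is a convex profile $\ol Q$ with $\M[\ol Q]=0$, $\ol Q(0)=1$, and
\begin{equation}\label{leaf}
\ol Q>r,\qquad \ol Q-r\ol Q_r>0,\qquad |\partial_r^i(\ol Q-r)|\lesssim_{n,i}(1+r)^{\alpha-i}\quad(i\ge0).
\end{equation}
The minimal profiles $\ol Q_a(r)=a\ol Q(r/a)$ therefore increase with $a>0$.

\subsection{Standard Parabolic Theory}
Regard $Q$ as a radial function on $\R^n$. Then \eqref{mcf} is uniformly parabolic with bounded lower order term wherever $Q_r$ and $1/Q$ are bounded. We use two standard consequences \cite{LSU68}.

\begin{enumerate}
\item[(P1)] Suppose an initial profile is bounded away from zero and all its derivatives of positive order are bounded. Then it has a unique maximal solution. The solution depends continuously on the data, and it extends as long as $1/Q$ and $Q_r$ stay bounded.
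\item[(P2)] If $Q\ge r/2$ and $|Q_r|\le K$ on the box $[r_0/2,2r_0]\times[t_0-r_0^2,t_0]$, then
$$[v](r_0,t_0)\lesssim_{n,K}\ \sup_{t_0-r_0^2\le t\le t_0}\Big(\frac1{r_0}\int_{r_0/2}^{2r_0}v^2\,dr\Big)^{1/2}.$$
If the solution starts at a time inside the box, the estimate holds on the truncated box with one more term on the right. This term is $\sum_{i\le5}r_0^i\sup_{[r_0/2,2r_0]}|\partial_r^iv|$ at the initial time, and it is assumed to be at most $r_0$.
\end{enumerate}
For (P2), scale to $r_0=1$. The De Giorgi--Nash and Schauder estimates control the coefficients in the last expression of \eqref{mcf}, which is then a linear equation for $v$.

\section{Vel\'azquez's Solutions}\label{sectV}

The following is from \cite[Theorems 2.1 and 2.2, (2.41), Lemma 4.2]{V94}, in the form recorded in \cite[\S3]{Sto23}. See also \cite[\S3]{Liu24}.

\begin{thm}[Vel\'azquez]\label{Vthm}
Let $n\ge4$ and $k\ge2$ be integers, and put $\ell(t)=(-t)^{k/(1+|\alpha|)}$. For small $T>0$ there is a solution on $[-T,0)$ with the following properties.
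\begin{enumerate}
\item[(V1)] $Q(\cdot,t)$ is convex for $r\lesssim\sqrt{-t}$. For some $a>0$, $\ell^{-1}Q(\ell\,\cdot\,,t)\to\ol Q_a$ locally uniformly as $t\nearrow0$.
\item[(V2)] There is $K_0$ such that, for each $R$, we have $[v]\lesssim_R(-t)^kr^\alpha$ when $K_0\ell\le r\le R\sqrt{-t}$.
\end{enumerate}
\end{thm}

These properties say nothing far from the origin, where the initial data must be normalized. We assume:
\begin{enumerate}
\item[(V3)] For some $R\ge2n$, we have $Q\ge\frac23r$ on $\partial_P\{r\ge R\sqrt{-t}\}$.
\end{enumerate}
In \cite[Remark 7.1 and \S7.2]{Sto23}, $k$ is even and the solutions are normalized so that $Q\ge r$ on this boundary for large $R$. So the next theorem contains \cite[Theorem 3.2]{Sto23}.

\begin{thm}\label{full}
Let $n\ge4$ and $k\ge4$. Every solution on $[-T,0)$ that satisfies \textup{(V1)--(V3)} has uniformly bounded mean curvature.
\end{thm}

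The proof is at the end of Section \ref{sectOuter}.

\section{A Supersolution for the Jacobi Operator}\label{sectJacobi}

Let $\square=\partial_t-\Delta_{\Sigma(t)}-|A|^2$, where $\partial_t$ follows the normal motion. The functions $H$ and $u-2tH$ are the normal speeds of time translation and parabolic dilation, so (cf.\ \cite{Smo98})
\begin{equation}\label{jacobi}
\square H=0,\qquad\square(u-2tH)=0 .
\end{equation}
Define an exponent and a weight by
$$b=|\alpha|+\tfrac13,\qquad d=\begin{cases}|\mathbf y|=Q&\text{if }n=4,\\ |\mathbf z|&\text{if }n\ge5.\end{cases}$$

\begin{definition}
A profile is \emph{almost minimal} on $[0,r_1]$ if $Q\ge(1-c_0)r$ and $Q\,|\M[Q]|\le c_0$ there. The constant $c_0=c_0(n)\in(0,\frac13)$ is fixed by the next lemma.
\end{definition}

\begin{lem}\label{key}
Let $c_0$ be small. If a solution is almost minimal on $[0,r_1]$ at some time, then at that time and on that interval
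$$0\le Q_r\le2\qquad\text{and}\qquad\square\, d^{-b}\ge\tfrac1{10}\,d^{-b-2}.$$
\end{lem}

\begin{proof}
Put $q=r/Q$, $\xi=QQ_r/r$ and $\theta=Q\M[Q]$. Then $Q_r=q\xi$, and
$$\frac{QQ_{rr}}{1+Q_r^2}=X:=\theta+(n-1)(1-\xi).$$
It follows that
$$r\xi_r=(1+q^2\xi^2)(1+X)-(1+\xi),\qquad \xi(0)=\frac{n-1+\theta(0)}{n}.$$
Where $\xi<(n-1-c_0)/n$, we have $X>\max\{\xi,0\}$ and hence $r\xi_r>0$. Where $\xi=1+2c_0$, we have $X\le-5c_0$ and $1+q^2\xi^2\le2+6c_0+O(c_0^2)$. Hence $r\xi_r\le-6c_0+O(c_0^2)<0$ there. So $(n-1-c_0)/n\le\xi\le1+2c_0$ on $[0,r_1]$. This gives $0\le Q_r\le2$. It also shows that $(q,\xi,\theta)$ lies within $O(c_0)$ of the compact set
$$Z=[0,1]\times[1-\tfrac1n,1]\times\{0\}.$$

By \eqref{curv},
\begin{equation}\label{A2}
(1+Q_r^2)\,Q^2|A|^2=X^2+(n-1)(1+\xi^2).
\end{equation}
In each case below, $d^{b+2}\,\square\, d^{-b}$ is bounded below by a continuous function of $(q,\xi,\theta)$. It is enough to show that this function is at least $\frac19$ on $Z$. Note that $0\le X\le\xi\le1$ on $Z$.

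Let $n=4$, so that $b=\frac73$. The function $Q=|\mathbf y|$ on $\Sigma(t)$ satisfies $(\partial_t-\Delta)Q=-3/Q$ and $|\nabla Q|^2=Q_r^2/(1+Q_r^2)$. Thus
$$Q^{b+2}\,\square\, Q^{-b}=7-\frac{70}{9}\,\frac{Q_r^2}{1+Q_r^2}-Q^2|A|^2 .$$
On $Z$ we have $X^2+3\xi^2\le3(1-\xi)\xi+3\xi^2\le3$, so \eqref{A2} is at most $6$. The expression above is then at least $(1-\frac79Q_r^2)/(1+Q_r^2)\ge\frac19$.

Let $n\ge5$. Since $(\partial_t-\Delta)|\mathbf z|^2=-2(2n-1)$ and $|\nabla|\mathbf z||\le1$,
$$|\mathbf z|^{b+2}\,\square\,|\mathbf z|^{-b}\ge b(2n-3-b)-|\mathbf z|^2|A|^2 .$$
By \eqref{alpha} and $|\alpha|<\frac32$,
$$b(2n-3-b)=2(n-1)+\tfrac13(2n-3-2|\alpha|)-\tfrac19>2n-1+\tfrac29 .$$
On $Z$, \eqref{A2} is at most $(n-\frac12)(1+\xi^2)$, and $(1+q^2)(1+\xi^2)\le2(1+q^2\xi^2)$. Hence $|\mathbf z|^2|A|^2=(1+q^2)Q^2|A|^2\le2n-1$.
\end{proof}

\begin{prop}\label{maxp}
Let $M>0$ and $\Omega=\{r\le\eta\sqrt{-t},\ t_0\le t\le t_1\}$. Suppose that a solution is almost minimal in $\Omega$ and that $d^2\le-t/(10M)$ there. If $\square h=0$, then the maximum of $(-t)^{-M}d^{\,b}|h|$ over $\Omega$ is attained where $t=t_0$ or $r=\eta\sqrt{-t}$.
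\end{prop}

\begin{proof}
By Lemma \ref{key}, $\psi=(-t)^Md^{-b}$ satisfies
$$\square\psi\ge\Big(\frac1{10d^2}-\frac M{-t}\Big)\psi\ge0 .$$
Apply the maximum principle to $h/\psi$. Points with $r=0$ are interior points of $\Sigma(t)$, and $\psi$ is smooth there.
\end{proof}

\section{Estimates Outside the Parabolic Region}\label{sectOuter}

\begin{lem}\label{outer}
Let $R\ge2n$ and $D=\{r\ge R\sqrt{-t},\ t_0\le t\le t_1\}$. If a solution satisfies $Q\ge\frac23r$ on $\partial_PD$, then $Q\ge r/2$ in $D$, and
$$\sup_D|Q_r|\le2\sup_{\partial_PD}|Q_r|,\qquad\sup_D\frac{|v|}{r^j}\le2\sup_{\partial_PD}\frac{|v|}{r^j}\quad(j=1,2).$$
\end{lem}

\begin{proof}
Let $\D=\partial_t-(1+Q_r^2)^{-1}\partial_r^2-(n-1)r^{-1}\partial_r$. Its coefficients are bounded on $D$, and all functions below grow at most quadratically. So the maximum principle applies on $D$.

By \eqref{mcf}, $\D(Q^2)\ge-2n$. Thus $Q^2-r^2/4+2nt$ is a supersolution of $\D$. It is nonnegative on $\partial_PD$, because $\frac49-\frac14>2n/R^2$. Hence $Q\ge r/2$ in $D$.

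Next,
$$\D v=\frac{n-1}{rQ}\,v,\qquad\D Q_r=\Big(\frac{n-1}{Q^2}-\frac{n-1}{r^2}-\frac{2Q_{rr}^2}{(1+Q_r^2)^2}\Big)Q_r ,$$
and both coefficients are at most $3n/r^2$. For $j=0,1,2$ let $\Psi_j=r^j+5nt\,r^{j-2}$. In $D$ we have $r^j/2\le\Psi_j\le r^j$, $\partial_r\Psi_j\le2r^{j-1}$ and $\partial_r^2\Psi_j\le2r^{j-2}$. Therefore $\D\Psi_j\ge3nr^{j-2}\ge3nr^{-2}\Psi_j$. Now compare $\pm Q_r$ with a multiple of $\Psi_0$, and $\pm v$ with multiples of $\Psi_1$ and $\Psi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
It suffices to consider times near $0$. Put $M=k-\frac56$, and fix $\eta\le\frac13$ with $9\eta^2\le1/(10M)$.

We first check that the solution is almost minimal for $r\le\eta\sqrt{-t}$. Since $(-t)^k=\ell^{1+|\alpha|}$, (V2) says that $[v]/r\lesssim(\ell/r)^{1+|\alpha|}$. So the two required inequalities hold for $K\ell\le r\le\eta\sqrt{-t}$, if $K$ is large. For smaller $r$, consider the solutions
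$$(r,\tau)\mapsto\ell(t)^{-1}Q\big(\ell(t)r,\,t+\ell(t)^2\tau\big),\qquad-1\le\tau\le0 .$$
By (V1) and $\ell^2=o(-t)$, they converge locally uniformly to $\ol Q_a$ as $t\nearrow0$. By convexity their slopes are locally bounded, so interior estimates give convergence in $C^2_{\rm loc}$. Hence the inequalities also hold for $r\le K\ell$ and $t\ge t_0$, if $t_0$ is close to $0$.

By Lemma \ref{key}, $Q$ is nondecreasing in $r$ in this region. So, for $t_0$ close to $0$,
$$\ell\lesssim Q(0,t)\le d\le3\eta\sqrt{-t}.$$
On $r=\eta\sqrt{-t}$, (V2) gives $|H|\lesssim(-t)^{k-1+\alpha/2}$, which means that $(-t)^{-M}d^{\,b}|H|\lesssim1$. Apply Proposition \ref{maxp} to $H$ and use $b/(1+|\alpha|)\le\frac79$. For $r\le\eta\sqrt{-t}$ we get
$$|H|\lesssim(-t)^M\ell^{-b}\lesssim(-t)^{\frac{2k}9-\frac56}.$$
The exponent is positive because $k\ge4$.

For $\eta\sqrt{-t}\le r\le R\sqrt{-t}$, (V2) gives $[v]\lesssim r^{2k+\alpha}\lesssim r^2$, so $H$ is bounded there. With (V3) and Lemma \ref{outer}, it follows that
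$$Q\ge r/2,\qquad|Q_r|\lesssim1,\qquad|v|\lesssim r^2\qquad\text{for }r\ge\eta\sqrt{-t},\ t\ge t_0 .$$
Finally let $r\ge R\sqrt{-t}$ and $t\ge t_0/2$. If $r^2\le-t_0/2$, the box in (P2) lies in this region, so $[v]\lesssim r^2$. If $r^2\ge-t_0/2$, interior estimates on boxes of a fixed size bound $Q_{rr}$. In both cases $H$ is bounded.
\end{proof}

\section{A Direct Construction in $\R^8$}\label{sectConstr}

In this section $n=4$, so $\alpha=-2$, $b=\frac73$ and $d=Q$. We fix $\eta=\frac1{20}$.

\subsection{Self-Similar Variables}
Set
$$\rho=\frac r{\sqrt{-t}},\qquad s=-\log(-t),\qquad V=\frac v{\sqrt{-t}},\qquad w=\rho^3V,$$
and write $'=\partial_\rho$. Equation \eqref{mcf} becomes
\begin{equation}\label{weq}
w_s=\tfrac12(w''-\rho w')+2w+E,\qquad E=\rho^3\Big(\frac1{1+(1+V')^2}-\frac12\Big)V''-\frac{3\rho V^2}{\rho+V}.
\end{equation}
In particular,
\begin{equation}\label{Ebound}
|\rho E|\le\rho^4|V'V''|+\frac{3\rho^2V^2}{\rho+V}.
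\end{equation}

Let $\|\cdot\|$ be the norm of $L^2((0,\infty),e^{-\rho^2/2}d\rho)$. The normalized odd Hermite polynomials $\varphi_1,\varphi_3,\dots$ are an orthonormal basis, and $\varphi_j''-\rho\varphi_j'=-j\varphi_j$. The polynomial $\varphi_9$ is a positive multiple of $945\rho-1260\rho^3+378\rho^5-36\rho^7+\rho^9$. So $\varphi_9\gtrsim\rho$ on $[0,\eta]$.

For $f$ with $f(0)=0$, write $f_j=\langle f,\varphi_j\rangle$, and write $f_{<\mu}$, $f_{>\mu}$ for the sums of the modes with $j<\mu$ and $j>\mu$. Then
\begin{equation}\label{hardy}
\|f'\|^2=\sum_j jf_j^2,\qquad\|f/\rho\|\le2\|f'\| .
\end{equation}
The inequality follows from the identity $\|f/\rho\|^2=2\langle f/\rho,f'\rangle-\|f\|^2$. We call $m(s)=w_9(s)$ the \emph{amplitude} of the solution.

\subsection{Initial Data}
We will choose a small $\delta\le\frac1{10}$, then a large $L\ge80$, then a small $\eps$. For $p=(p_1,p_3,p_5,p_7)$ with $|p|\le2\delta$, let $P_p=\varphi_9+\sum p_j\varphi_j$. For small $\delta$ we have $P_p\gtrsim r$ on $[0,\eta]$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[1/L,L]$, and supported in $[1/(2L),2L]$. Consider the solution given by (P1) with initial data
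\begin{equation}\label{data}
v(r,-1)=(1-\chi)\big(\ol Q_{\eps^{1/3}}-r\big)+\chi\,\eps\,r^{-3}P_p(r).
\end{equation}
By \eqref{leaf}, $|w(\cdot,0)-\eps P_p|\lesssim\eps(1-\chi)(\rho+\rho^9)$. So we can fix $L$, depending only on $\delta$, such that
\begin{equation}\label{close}
\|w(\cdot,0)-\eps P_p\|\le\eps\delta/4 .
\end{equation}
For $r\le1/(2L)$ the initial surface is minimal, and $|u|\lesssim\eps Q^{-2}$. For $r\ge1/(2L)$ we have $r^i|\partial_r^iv|\lesssim_{L,i}\eps$. In particular,
\begin{equation}\label{init}
Q^{7/3}(|u|+|H|)\lesssim_L\eps\qquad\text{for }r\le\eta,\ t=-1 .
\end{equation}

\begin{definition}
The solution is \emph{admissible} on an interval $[-1,t_1]$ if it exists there and satisfies:
\begin{enumerate}
\item[(A1)] it is almost minimal for $\rho\le8$;
\item[(A2)] $\|w-m\varphi_9\|\le4\delta m$;
\item[(A3)] $\frac14e^{-3(s-\sigma)}m(\sigma)\le m(s)\le4e^{-\frac94(s-\sigma)}m(\sigma)$ whenever $\sigma\le s$.
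\end{enumerate}
\end{definition}

For small $\eps$, all these inequalities are strict at $t=-1$, and $\eps/2\le m(0)\le2\eps$. An admissible solution therefore has
\begin{equation}\label{mdecay}
\tfrac18\eps(-t)^3\le m\le8\eps(-t)^{9/4}.
\end{equation}

\subsection{A Priori Estimates}
The size of the unstable modes is measured by
$$F=\|w_{<8}\|^2-\delta^2\|w_{>8}\|^2 .$$

\begin{prop}\label{apriori}
The constants $\delta$, $L$, $\eps$ can be chosen so that the following hold on any interval of admissibility.
\begin{enumerate}
\item[(a)] $|H|\le1$, $|Q_r|\le4$, $Q\gtrsim\eps^{1/3}(-t)^{3/2}$, and $Q(0,t)\le\sqrt{-t}$.
\item[(b)] The inequalities in \textup{(A1)} and \textup{(A3)} are strict.
\item[(c)] $e^{9s/2}F$ is strictly increasing, and \textup{(A2)} is strict whenever $F\le0$.
\end{enumerate}
\end{prop}

\begin{proof}
By (A1), Lemma \ref{key}, and Lemma \ref{outer} with $R=8$, we have $Q\ge r/2$ and $|Q_r|\le4$ everywhere. So (P2) applies at every point. If a box based at a point with $\rho\ge\eta$ reaches the initial time, then $r_0\ge\eta/2$.

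\smallskip
\emph{Step 1: the region $\eta\le\rho\le8$.}
On a box based at a point $(r_0,t_0)$ of this region, $\rho\in[\eta/17,16]$ and $-t\le65(-t_0)$. By (A2) and (A3), $\|w\|\lesssim m(s_0)$ at all times in the box. The initial data enter only on $[\eta/4,16]$, where $\chi=1$, and only when $m(s_0)$ is comparable to $\eps$. So (P2) gives
\begin{equation}\label{mid}
[v]\lesssim\sqrt{-t}\;m\qquad(\eta\le\rho\le8),
\end{equation}
with a constant independent of $\delta$ and $L$. Interpolating between this and (A2), we get $|w-m\varphi_9|\lesssim\delta^{1/2}m$ at $\rho=\eta$. Fix $\delta$ so small that
\begin{equation}\label{pos}
v\gtrsim\sqrt{-t}\;m\qquad\text{at }\rho=\eta .
\end{equation}
This also fixes $L$. From now on constants may depend on $\delta$ and $L$, but not on $\eps$, $p$ or $t$.

\smallskip
\emph{Step 2: the region $\rho\ge\eta$.} We claim that
\begin{equation}\label{out}
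[v]\lesssim\eps\min\{r,r^2\}\qquad(\rho\ge\eta).
\end{equation}
For $\rho\le8$ this follows from \eqref{mid} and \eqref{mdecay}. For $\rho\ge8$, Lemma \ref{outer} gives the bound for $|v|$. Then (P2), whose boxes lie in $\{\rho\ge\eta\}$, gives it for $[v]$. In particular $|H|\lesssim\eps$ for $\rho\ge\eta$.

\smallskip
\emph{Step 3: the region $\rho\le\eta$.}
Here $Q$ is nondecreasing in $r$, so $Q\le\sqrt{-t}/10$. Thus Proposition \ref{maxp} applies with $M=5$ to both functions in \eqref{jacobi}. On $\rho=\eta$, \eqref{mid} gives
$$(-t)^{-5}Q^{7/3}|u-2tH|\lesssim(-t)^{-10/3}m,\qquad(-t)^{-5}Q^{7/3}|H|\lesssim(-t)^{-13/3}m .$$
The same bounds hold at $t=-1$ by \eqref{init}. By (A3), each right-hand side is at most $4$ times its value at any later time. Hence the bounds hold throughout the region, and so
\begin{equation}\label{in}
|u|+(-t)|H|\lesssim\sqrt{-t}\;m\,\Big(\frac Q{\sqrt{-t}}\Big)^{-7/3}\qquad(\rho\le\eta).
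\end{equation}

To bound $Q$ from below, fix a time $t$ and let $a=c\sqrt{-t}\,m(s)^{1/3}$, where $c$ is a small constant. We compare $Q$ with the static solution $\ol Q_a$ on $\{\rho\le\eta\}$ during $[-1,t]$. Recall that $\ol Q_a-r\lesssim a^3r^{-2}$. At $\rho=\eta$ we have $\ol Q_a\le Q$ by \eqref{pos} and (A3). Since $a^3\le8c^3\eps$, on $(0,\eta]$ we also have
$$\ol Q_a-r\le\min\{\ol Q_{\eps^{1/3}}-r,\ \eps r^{-3}P_p\}\le v(r,-1).$$
The comparison principle gives $Q\ge\ol Q_a$. Thus
$$Q>r\quad\text{and}\quad Q\gtrsim\sqrt{-t}\;m^{1/3}\qquad(\rho\le\eta).$$
Inserting this in \eqref{in} and using \eqref{mdecay}, we find
$$|H|\lesssim(-t)^{-1/2}m^{2/9}\lesssim\eps^{2/9}\qquad(\rho\le\eta).$$
Together with \eqref{out}, this proves (a) and the strictness of (A1) for small $\eps$.

\smallskip
\emph{Step 4: the nonlinear term.} We claim that
\begin{equation}\label{Esmall}
\|\rho E\|\lesssim\eps^{1/30}\|w'\| .
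\end{equation}
For $\rho\ge\eta$, \eqref{out} gives $\rho|V''|+|V|/\rho\lesssim\eps$. So \eqref{Ebound} yields $|\rho E|\lesssim\eps(|w'|+|w|/\rho)$, and \eqref{hardy} applies.

For $\rho\le\eta$, the bound on $u$ in \eqref{in} gives $\rho^2|(V/\rho)'|\lesssim m\rho^{-7/3}$. Integrate inward from $\rho=\eta$ to bound $V$ and $V'$. Then use \eqref{mcf} and the bound on $H$ in \eqref{in} to bound $V''$. The result is
$$V+\rho|V'|+\rho^2|V''|\lesssim m\rho^{-7/3}.$$
Also $V>0$ and $|V'|\le1$. So \eqref{Ebound} gives
$$|\rho E|\lesssim m\rho^{-1/3}\Big(|V'|+\frac V{\rho+V}\Big)\lesssim m\rho^{-1/3}\min\{1,m\rho^{-10/3}\}\le m^{31/30}\rho^{-4/9}.$$
The function $\rho^{-4/9}$ is square integrable near $0$. Since $m\lesssim\eps$ and $m\le\|w'\|$, \eqref{Esmall} follows.

\smallskip
\emph{Step 5: monotone quadratic forms.}
Let $\mu\in\{\frac{17}2,10\}$ and $\beta,\gamma\in\{\delta^2,1\}$. Consider
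$$G=\beta\|w_{<\mu}\|^2-\gamma\|w_{>\mu}\|^2=\sum_jc_jw_j^2,\qquad f=\sum_jc_jw_j\varphi_j .$$
For odd $j$ we have $|c_j|\le1$ and $c_j(\mu-j)\ge\delta^2j/18$. By \eqref{weq} and \eqref{hardy},
$$G_s+(\mu-4)G=\sum_jc_j(\mu-j)w_j^2+2\langle E,f\rangle\ge\frac{\delta^2}{18}\|w'\|^2-4\|\rho E\|\,\|w'\| .$$
By \eqref{Esmall}, this is positive for small $\eps$. So $e^{(\mu-4)s}G$ is strictly increasing.

First take $\beta=\gamma=1$. By (A2), $|G|/m^2$ lies within $16\delta^2$ of $1$. Moreover $G<0$ for $\mu=\frac{17}2$ and $G>0$ for $\mu=10$. These two cases give (A3) with $2$ and $\frac12$ in place of $4$ and $\frac14$. This completes (b).

The choice $(\mu,\beta,\gamma)=(\frac{17}2,1,\delta^2)$ shows that $e^{9s/2}F$ is strictly increasing. For $(\mu,\beta,\gamma)=(10,\delta^2,1)$, $G$ is positive initially by \eqref{close}, so it stays positive. Hence $\|w_{>10}\|\le\delta\|w\|$. If in addition $F\le0$, then $\|w_{<8}\|\le\delta\|w\|$. In that case $\|w-m\varphi_9\|\le\sqrt2\,\delta\|w\|<4\delta m$, which proves (c).
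\end{proof}

\subsection{Choice of the Parameter}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for some $p$ the solution is admissible on $[-1,t_1]$ for every $t_1<0$. Suppose not. Then for each $p$ the supremum $t_*(p)$ of such times $t_1$ lies in $(-1,0)$. By Proposition \ref{apriori}(a) and (P1), the solution extends beyond $t_*$, and it is admissible on $[-1,t_*]$. By (b) and (c) we must have $F>0$ at $t_*$, since otherwise it would be admissible for longer.

Let $t(p)<t_*(p)$ be the first time at which $F\ge0$. All the inequalities (A1)--(A3) are strict on $[-1,t(p)]$. So the solutions with parameters near $p$ are admissible on a common, slightly longer interval. Since $e^{9s/2}F$ is strictly increasing, $t(p)$ is continuous in $p$. Hence so is the map
$$\Phi(p)=(w_1,w_3,w_5,w_7)\big|_{t=t(p)}\in\R^4,\qquad|p|\le2\delta .$$
It has no zero, because $F\ge0$ implies $|\Phi|\ge\delta m>0$. If $|p|=2\delta$, then \eqref{close} shows that $F>0$ initially. So $t(p)=-1$ and $|\Phi(p)-\eps p|\le\eps\delta/4$, which gives $\Phi(p)\cdot p>0$. By Brouwer's theorem $\Phi$ has a zero. This contradiction proves the claim.

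For this $p$ we obtain a smooth, properly embedded flow $\Sigma(t)\subset\R^8$ for $t\in[-1,0)$. By Proposition \ref{apriori}(a) and \eqref{curv},
$$|H|\le1\qquad\text{and}\qquad\sup_{\Sigma(t)}|A|\ge\frac1{Q(0,t)}\ge\frac1{\sqrt{-t}} .$$
For $N>8$, take the product $\Sigma(t)\times\R^{N-8}$.
\end{proof}

\end{document}
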